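\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\LA}{\mathbf{LA}_n}
\newcommand{\DR}{\mathbf{DR}_n}
\newcommand{\TJC}{\mathbf{TJC}_n}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Orthogonal Designs and a Signed Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morier-Genoud and Ovsienko gave closed formulas for complex orthogonal
designs of maximal rate and minimal decoding delay, and for two families
of rate $\frac12$. Their proof builds real designs from a cubic function
and then converts them into complex ones.

We give a shorter proof, which works over $\C$ from the start. All the
designs are read off from one classical Hermitian matrix whose square is
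scalar, and all the signs are controlled by one rule. The argument also
covers the designs of rates $1$ and $\frac12$ with $n\equiv1\bmod8$
columns, which the cubic construction leaves out.
\end{abstract}

\begin{IEEEkeywords}
Orthogonal designs, maximal rate, decoding delay, space-time codes,
exterior algebra, self-duality.
\end{IEEEkeywords}

\section{Introduction}

An orthogonal design is the matrix form of an identity that writes a
product of two sums of squares as a sum of squares. The study of these
identities goes back to Hurwitz and Radon, see \cite{Sha}. The complex
version became a subject of coding theory when Tarokh, Jafarkhani and
Calderbank \cite{TJC} turned it into codes for several transmit antennas.

Explicit constructions of the best complex designs are usually verified by
examining the signs in their $(2\times2)$-submatrices. In this paper, we
obtain the designs by restricting a single norm identity to suitable
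subspaces. This gives a short proof of the main result of Morier-Genoud and
Ovsienko \cite{MO}.

\subsection{Definitions and earlier results}

A bar denotes entrywise conjugation, and $H^*=\overline{H}{}^T$.

\begin{defn}
A \textit{complex orthogonal design} (COD) with parameters $[p,n,k]$ is a
$(p\times n)$-matrix $H$, with entries among
$0,\pm z_1,\pm\bar z_1,\ldots,\pm z_k,\pm\bar z_k$, such that
$$
H^*H=N\,I_n,\qquad N=|z_1|^2+\cdots+|z_k|^2 .
$$
If the variables are real, it is a \textit{real orthogonal design} (ROD).
Its \textit{rate} is $k/p$ and its \textit{delay} is $p$.
\end{defn}

Each column of a COD has exactly $k$ non-zero entries. Designs of rate
$\frac12$ without zeros must therefore be normalized differently, as they
are in \cite{TJC} and \cite{DR}.

\begin{defn}
A \textit{scaled COD} is a matrix with entries as above such that
$H^*H=2N\,I_n$.
\end{defn}

Throughout the paper, $m=\lceil n/2\rceil$, and
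$$
d=\begin{cases}
2^{m-1}&\text{if } n\equiv0,1,7\bmod 8,\\
2^{m}&\text{otherwise.}
\end{cases}
$$
This is the number denoted by $2^{\delta(n)}$ in \cite{MO}. The following
facts are known.

\begin{enumerate}
\item
The least delay of a ROD of rate $1$ with $n$ columns is $d$
(Hurwitz--Radon, see \cite{Sha}).

\item
The rate of a COD is at most $\frac{m+1}{2m}$ (Liang \cite{Lia}). At this
rate, the delay is at least $\binom{2m}{m-1}$, and at least twice that if
$n\equiv2\bmod4$ (Adams et al. \cite{AKP}, \cite{AKM}). The optimal
parameters, denoted by $\LA$, are thus
$$
\begin{array}{ll}
\left[\binom{2m}{m-1},\,n,\,\binom{2m-1}{m}\right],
& n\not\equiv2\bmod4,\\[6pt]
\left[2\binom{2m}{m-1},\,n,\,2\binom{2m-1}{m}\right],
& n\equiv2\bmod4.
\end{array}
$$
Lu, Fu and Xia \cite{LFX} attain them by an iteration.

\item
The closest work to ours is that of Li and Kan \cite[Sec.~4]{LK}, see also
\cite{LYK}. They attain $\LA$ by closed formulas, with rows and variables
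indexed by binary vectors of prescribed weights. They build a larger
design, check its $(2\times2)$-submatrices, and extract rows. For
$n\equiv0\bmod4$ they adjoin a column with its own sign function, and check
the new submatrices separately for odd and even columns.

\item
Scaled CODs without zero entries exist with parameters
$$
\TJC=[2d,\,n,\,d],\qquad \DR=[d,\,n,\,d/2],
$$
by \cite{TJC} and by Das and Rajan \cite{DR}, respectively. The proof in
\cite{DR} passes through square RODs defined by tables of signs, then
through two families of RODs of rate $1$, and finally removes the zeros.
Related designs of rate $\frac12$ appear in \cite{ADK}.
\end{enumerate}

None of these results is used in our proofs. As in \cite{MO}, the bounds
in 1) and 2) serve only to explain why the parameters are called optimal.

\subsection{Main result and plan of the paper}

\begin{thm}\label{Main}
{\it For every $n\geq2$, the following designs exist, with entries given
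by closed, non-recursive formulas:

(i) a COD with the optimal parameters $[p,n,k]=\LA$, and a ROD with
parameters $[2p,2n,2k]$;

(ii) a $[d,n,d]$-ROD without zero entries;

(iii) scaled CODs with parameters $\DR$ and $\TJC$, without zero entries;

(iv) if $n\not\equiv1\bmod8$, unscaled CODs with parameters $\DR$ and
$\TJC$.}
\end{thm}

This is the main result of \cite{MO}, where (ii) and (iii) are obtained
for $n\not\equiv1\bmod8$. Parts (iii) and (iv) cover both normalizations
of the designs of rate $\frac12$.

Our tools are classical: the signs of Jordan and Wigner \cite{JW}, the
Clifford multiplication on an exterior algebra \cite{Che}, and the Hodge
star. Their use for part (ii) is the standard spinor construction, and
Clifford algebras were applied to square CODs in \cite{TH}. The choice of
weights in Section \ref{Max} agrees, up to complementation, with that of
\cite{LK}, and the sign $\chi$ below occurs there in the extra column.

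What we add is the observation that the optimal CODs are Clifford
multiplication on forms of middle degree, taken self-dual when $4$ divides
$n$, and that the same two facts about this multiplication give all the
other designs. No cubic function, admissible triple, splitting or table of
signs is then needed.

Section \ref{Gen} states these two facts. Section \ref{Max} deduces part
(i), and Section \ref{Half} deduces parts (ii)--(iv). The two facts are
proved in Appendix \ref{PrKey}, which completes the proof. Independently,
Appendix \ref{Cubic} gives short proofs of the two general criteria,
Theorems 1 and 2 of \cite{MO}, on which the original construction rests.

\section{General construction}\label{Gen}

\subsection{Signs on the cube $\Z_2^r$}

We write $|u|$ for the Hamming weight of $u\in\Z_2^r$, we denote the basis
vectors by $\e^1,\ldots,\e^r$, and we put $\e=(1,\ldots,1)$.

Let $z=(z_u)$ be a complex vector indexed by $u\in\Z_2^r$. All our designs
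come from the $(2^r\times r)$-matrix $M$ with entries
$$
\boxed{M^{w,j}=(-1)^{w_1+\cdots+w_{j-1}}\;z_{w+\e^j}}
$$
where $w\in\Z_2^r$ and $1\leq j\leq r$. Write $M=A+B$, where $A$ keeps the
entries with $w_j=1$ and $B$ keeps those with $w_j=0$. For $b\in\C^r$, the
formula
\begin{equation}\label{Gam}
\Gamma_b\,z=A\,b+B\,\bar b
\end{equation}
is linear in $z$, and so defines a $(2^r\times2^r)$-matrix $\Gamma_b$.

\begin{defn}
Let $r\equiv0\bmod4$ and $\chi(u)=(-1)^{u_2+u_4+\cdots+u_r}$. The vector
$z$ is \textit{self-dual} if
\begin{equation}\label{SD}
z_{u+\e}=\chi(u)\,\bar z_u\qquad\text{for all }u.
\end{equation}
\end{defn}

Since $r/2$ is even, $\chi(u+\e)=\chi(u)$, so the equations (\ref{SD}) for
$u$ and for $u+\e$ are equivalent. The coordinates with $u_r=0$ of a
self-dual vector are therefore free variables. They determine the other
coordinates, and they carry exactly half of $\|z\|^2$.

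\subsection{The norm identity}

\begin{thm}\label{Key}
{\it (a) The matrix $\Gamma_b$ is Hermitian and $\Gamma_b^2=\|b\|^2I$.
Consequently,
\begin{equation}\label{Norm}
\|\Gamma_b\,z\|^2=\|b\|^2\,\|z\|^2 .
\end{equation}

(b) If $r\equiv0\bmod4$ and $z$ is self-dual, then $\Gamma_b\,z$ is
self-dual.}
\end{thm}

The proof is in Appendix \ref{PrKey}.

We pass from norms to designs by polarization. The equality
$\|Hb\|^2=N\|b\|^2$ for all complex $b$ means that $H^*H=NI$. The same
equality for all real $b$ means that $\re(H^*H)=NI$. Below, $N$ is always
the sum of the squared moduli of the free variables.

\section{CODs with parameters $\LA$}\label{Max}

Take $r=n$, and set $z_u=0$ unless $|u|=m$. Let $M_+$ and $M_-$ consist of
the rows of $M$ of weights $m+1$ and $m-1$, respectively. The non-zero
entries of $A$ lie in $M_+$, and those of $B$ lie in $M_-$. Hence
$\Gamma_bz$ consists of $M_+b$, $M_-\bar b$ and zeros, and (\ref{Norm})
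becomes
\begin{equation}\label{Two}
\|M_+b\|^2+\|\overline{M_-}\,b\|^2=\|b\|^2\,\|z\|^2 .
\end{equation}

\medskip
\noindent
\textbf{Case} $n\not\equiv0\bmod4$.
By (\ref{Two}), the matrix
$$
H=\begin{pmatrix}M_+\\[2pt] \overline{M_-}\end{pmatrix}
$$
is a COD with parameters
$\left[\binom{n}{m+1}+\binom{n}{m-1},\,n,\,\binom nm\right]$.
By Pascal's rule, these are the parameters $\LA$, both for $n=2m-1$ and
for $n=2m$.

\medskip
\noindent
\textbf{Case} $n\equiv0\bmod4$.
Here $n=2m$, so the map $u\mapsto u+\e$ preserves the weight $m$ and
exchanges the weights $m\pm1$. Take $z$ self-dual as well. This leaves
$\binom{2m-1}{m}$ free variables, and $\|z\|^2=2N$. By Theorem
\ref{Key}(b), the two terms on the left of (\ref{Two}) are equal. Thus
$\|M_+b\|^2=N\|b\|^2$, and
$$
H=M_+
$$
is a COD. It has $\binom{2m}{m+1}$ rows, so its parameters are $\LA$.

\medskip
For example, let $n=4$, and rename $z_{1100},z_{1010},z_{0110}$ as
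$z_1,z_2,z_3$. The rows $1110$, $1101$, $1011$, $0111$ give
$$
M_+=\begin{pmatrix}
z_3&-z_2&z_1&0\\
\bar z_2&\bar z_3&0&z_1\\
-\bar z_1&0&\bar z_3&z_2\\
0&-\bar z_1&-\bar z_2&z_3
\end{pmatrix}.
$$

Finally, for real matrices $P$ and $Q$, put
\begin{equation}\label{Real}
H=P+iQ,\qquad G=\begin{pmatrix}P&-Q\\ Q&P\end{pmatrix}.
\end{equation}
These represent the same linear map, so $H^*H=NI$ if and only if
$G^TG=NI$. A $[p,n,k]$-COD therefore gives a $[2p,2n,2k]$-ROD in the real
and imaginary parts of its variables. This proves Theorem \ref{Main}(i).

\section{Designs of rates $1$ and $\frac12$}\label{Half}

\subsection{An intermediate matrix}

We first construct a $(\frac d2\times n)$-matrix $K$ in $\frac d2$ complex
variables such that
\begin{equation}\label{ReK}
\re(K^*K)=N\,I_n .
\end{equation}
For $b=x+iy$ with $x,y\in\R^r$, formula (\ref{Gam}) reads
$$
\Gamma_bz=L\begin{pmatrix}x\\y\end{pmatrix},
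\qquad L=\bigl(\,A+B\;\;\;\; i(A-B)\,\bigr).
$$
Note that $\Gamma_b$ exchanges the vectors supported on even weights with
those supported on odd weights.

\medskip
\noindent
\textbf{Case} $n=2r$, $r\not\equiv0\bmod4$.
Take $z$ supported on even weights, and let $K$ consist of the rows of $L$
of odd weight. There are $2^{r-1}=\frac d2$ rows and as many variables,
and (\ref{Norm}) gives (\ref{ReK}).

\medskip
\noindent
\textbf{Case} $n=2r$, $r\equiv0\bmod4$.
Take $z$ supported on even weights and self-dual, and keep the rows of odd
weight with $w_r=0$. There are $2^{r-2}=\frac d2$ rows and as many free
variables. By Theorem \ref{Key}(b), both sides of (\ref{Norm}) are halved,
which gives (\ref{ReK}).

\medskip
\noindent
\textbf{Case} $n=2r+1$, $r\equiv0\bmod4$.
Let $\Pi$ be the diagonal matrix with entries $(-1)^{|w|}$. It
anticommutes with $\Gamma_b$ and, as $r$ is even, it preserves
self-duality. For real $t$, the Hermitian matrix $\Gamma_b+t\Pi$ thus has
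square $(\|b\|^2+t^2)I$ and preserves self-duality. Take $z$ self-dual,
append the column $\Pi z$ to $L$, and keep the rows with $w_r=0$. There
are $2^{r-1}=\frac d2$ rows and as many free variables, and the same
halving gives (\ref{ReK}).

\medskip
\noindent
\textbf{Case} $n\equiv3,5,7\bmod8$.
The value of $d$ is the same for $n$ and $n+1$. Delete a column from the
matrix for $n+1$.

\subsection{RODs of rate $1$, and CODs with parameters $\DR$ and $\TJC$}

Every entry of $K$ is $\pm z_u$ or $\pm\bar z_u$ for a free variable
$z_u$, except that some whole columns carry a factor $i$. Put
$$
G=\begin{pmatrix}\re K\\ \im K\end{pmatrix},
\qquad
H=\begin{pmatrix}K\\[2pt] \overline K\end{pmatrix}.
$$
Neither matrix has a zero entry, and (\ref{ReK}) gives
$$
G^TG=N\,I_n,\qquad H^*H=2N\,I_n .
$$
Thus $G$ is a $[d,n,d]$-ROD in the variables $\re z_u$, $\im z_u$. After
we divide by $i$ the columns that carry this factor, $H$ is a scaled COD
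with parameters $\DR$.

For $n=2r$, this scaled COD is the first of the two matrices
$$
\begin{pmatrix}A+B&A-B\\[2pt]
\overline B+\overline A&\overline B-\overline A\end{pmatrix},
\qquad
\begin{pmatrix}A&B\\[2pt] \overline B&\overline A\end{pmatrix},
$$
where $A$ and $B$ are restricted to the chosen rows. The second matrix is
formed from the half-sum and the half-difference of the block columns of
the first. Its Gram matrix is therefore $NI_n$, so it is an unscaled COD
with parameters $\DR$. Deleting a column covers $n\equiv3,5,7\bmod8$.

In either normalization, two copies of a design with parameters $\DR$, in
disjoint sets of variables, stack to a design with parameters $\TJC$. This
proves Theorem \ref{Main}(ii)--(iv).

\section{Appendices}

\subsection{Proof of Theorem \ref{Key}}\label{PrKey}

By (\ref{Gam}), we have $(\Gamma_bz)_w=\sum_j c_j(w)\,z_{w+\e^j}$, where
$$
c_j(w)=(-1)^{w_1+\cdots+w_{j-1}}\cdot
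\begin{cases}b_j&\text{if }w_j=1,\\ \bar b_j&\text{if }w_j=0.\end{cases}
$$
Changing one coordinate of $w$ gives the rule
\begin{equation}\label{Rule}
c_j(w+\e^l)=
\begin{cases}
-c_j(w)&\text{if }l<j,\\[2pt]
\overline{c_j(w)}&\text{if }l=j,\\[2pt]
c_j(w)&\text{if }l>j.
\end{cases}
\end{equation}

(a) The middle line of (\ref{Rule}) says that $\Gamma_b$ is Hermitian, and
that each diagonal entry of $\Gamma_b^2$ is $\sum_j|b_j|^2$. The only
other entries of $\Gamma_b^2$ that can be non-zero are in positions
$(w,\,w+\e^l+\e^j)$ with $l<j$. By the other two lines, they equal
$$
c_l(w)\,c_j(w+\e^l)+c_j(w)\,c_l(w+\e^j)=0 .
$$

(b) Applying (\ref{Rule}) for each $l$ in turn, and using (\ref{SD}), we
get
\begin{align*}
c_j(w+\e)&=(-1)^{j-1}\,\overline{c_j(w)},\\
z_{w+\e^j+\e}&=(-1)^{j-1}\chi(w)\,\bar z_{w+\e^j}.
\end{align*}
Multiply these equalities and sum over $j$. The result is
$(\Gamma_bz)_{w+\e}=\chi(w)\,\overline{(\Gamma_bz)_w}$.

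Theorem \ref{Key} is proved, and with it Theorem \ref{Main}.

\subsection{The two criteria for the cubic function}\label{Cubic}

The function used in \cite{MO} is the $\Z_2$-valued function
$$
f(u,v)=\!\!\sum_{j<k<l}\!(u_ju_kv_l+u_jv_ku_l+v_ju_ku_l)
+\sum_{j\leq k}u_jv_k ,
$$
with $\alpha(e)=f(e,e)$. It is linear in $v$. The only other property we
need, stated in \cite{MO}, is
\begin{equation}\label{Shift}
f(u+e,e)=f(u,e)+\alpha(e).
\end{equation}
To prove it, replace $u$ by $u+e$ in $f(u,e)$. The term $u_ju_ke_l$
increases by $e_je_ke_l+u_je_ke_l+e_ju_ke_l$. Over the three terms of a
bracket, each added monomial that contains $u$ occurs twice and cancels.
The term $u_je_k$ increases by $e_je_k$. The total increase is $f(e,e)$.

Subsets $U,V$ and $W=U+V$ of $\Z_2^r$ are \textit{admissible} if
$\alpha(u+u')=1$ whenever $u+v=u'+v'\neq0$, with $u\neq u'$ in $U$ and
$v,v'$ in $V$. Take real variables $x_u$ for $u\in U$, put $x_u=0$ for
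$u\notin U$, and define $G=\sum_{u\in U}x_uG_u$ by
$$
G^{w,v}=(-1)^{f(w+v,v)}\,x_{w+v},\qquad w\in W,\ v\in V.
$$

\medskip
\noindent
\textbf{First criterion} \cite[Theorem 1]{MO}.
{\it For an admissible triple, $G_u^TG_u=I$ and
$G_u^TG_{u'}+G_{u'}^TG_u=0$ for $u\neq u'$ in $U$. Equivalently, $G$ is a
ROD.}

\smallskip
Each column contains each variable once. The scalar product of distinct
columns $v$ and $v'=v+e$ is
$$
\sum_u(-1)^{f(u,v)+f(u+e,v')}\,x_u\,x_{u+e}.
$$
If $u,u+e\in U$, then both $u+v$ and $u+v'$ have two decompositions, and
one of them is non-zero; hence $\alpha(e)=1$. By linearity and
(\ref{Shift}), the exponents of the terms $u$ and $u+e$ add up to
$f(u,e)+f(u+e,e)=1$. These terms cancel, which proves the criterion.

\medskip
Now suppose that $G$ is a ROD, that $\alpha(e)=1$, and that $U,V,W$ are
stable under $u\mapsto\hat u=u+e$. Put $U_a=\{u\in U:f(u,e)=a\}$, so that
$U_1=\widehat{U_0}$ by (\ref{Shift}). Suppose that $V=V_0\sqcup V_1$ and
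$W=W_0\sqcup W_1$, with $V_1=\widehat{V_0}$, $W_1=\widehat{W_0}$ and
$U_a+V_{a'}=W_{a+a'}$ for $a,a'\in\Z_2$.

For $w\in W_0$, $v\in V_0$ and $u=w+v$, set $H^{w,v}=0$ if $u\notin U_0$.
If $u\in U_0$, put $z_u=x_u+ix_{\hat u}$ and
$$
H^{w,v}=(-1)^{f(u,v)}\cdot
\begin{cases}
z_u&\text{if }f(\hat u,v)=f(u,v),\\
\bar z_u&\text{otherwise.}
\end{cases}
$$

\medskip
\noindent
\textbf{Second criterion} \cite[Theorem 2]{MO}.
{\it The matrix $H$ is a COD whose parameters are half those of $G$.}

\smallskip
We have $u\notin U_1$, since $U_1+V_0=W_1$. So either $u\in U_0$, in which
case $f(u,e)=0$ and $f(\hat u,e)=1$, or $x_u=x_{\hat u}=0$. In both cases,
the definitions and the linearity of $f$ in $v$ give
\begin{gather*}
H^{w,v}=G^{w,v}+i\,G^{\hat w,v},\\
G^{\hat w,\hat v}=G^{w,v},\qquad G^{w,\hat v}=-G^{\hat w,v}.
\end{gather*}
Thus $H$ and $G$ are related as in (\ref{Real}), and the criterion follows.

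\subsection{Orthogonal designs and the exterior algebra}

We close with the classical meaning of the formulas, which the proofs do
not use. Identify $u\in\Z_2^r$ with the increasing exterior product of the
basis vectors of $\C^r$ in its support. Then $z\in\Lambda(\C^r)$, the
vector $Ab$ is $b\wedge z$, and $B\bar b$ is the contraction $\iota_bz$,
where $\iota_b$ is the adjoint of $z\mapsto b\wedge z$. So $\Gamma_b$ is
Clifford multiplication \cite{Che}, and (\ref{Two}) is Lagrange's identity
$$
\|b\wedge z\|^2+\|\iota_bz\|^2=\|b\|^2\,\|z\|^2 .
$$
It is a composition of Hermitian forms; for the link between such
compositions and CODs, see \cite{GLK} and the references there.

The operation in (\ref{SD}) is the antilinear Hodge star, up to a sign
depending on the degree. On $\Lambda^m(\C^{2m})$ its square is $(-1)^m$,
so it has non-zero fixed vectors exactly when $m$ is even. This is why the
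construction halves the delay for $n\equiv0\bmod4$ and not for
$n\equiv2\bmod4$.

\end{document}
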